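\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\def\Ac{\mathcal A}\def\Cc{\mathcal C}\def\Tc{\mathcal T}\def\Wc{\mathcal W}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\C{\mathbb C}
\def\hl{\hat\ell}\def\Sk{\operatorname{Sk}}

\title{The McShane--Mirzakhani identity in quantum Teichm\"uller theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mirzakhani computed Weil--Petersson volumes by integrating an identity among
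the lengths of simple closed geodesics. Collier, Eberhardt, M\"uhlmann and
Rodriguez found that the quantum volumes of the Virasoro minimal string obey a
deformation of her recursion, and asked for a direct derivation of it. In this
paper we find the identity behind the deformed recursion. On every bordered
surface, Mirzakhani's identity holds for the noncommuting quantum lengths of
Chekhov and Fock, to all orders in $\hbar$, once $\log(1+e^z)$ is replaced by
the quantum logarithm. The proof adapts two constructions of Schrader and
Shapiro: (1) a tack on the boundary, whose position is conjugate to the
boundary length; and (2) a cutting isomorphism which turns the Dehn twist into
translation by the length. Taking the trace of the identity term by term
gives exactly the deformed recursion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the 1990s McShane discovered that the lengths of the simple closed geodesics
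on a cusped hyperbolic surface satisfy an identity independent of the
metric~\cite{McS98}. Mirzakhani~\cite{Mir07} extended it to surfaces with
geodesic boundary and used it to compute the volumes of moduli spaces. Her
computation has two ingredients. The first is the identity itself. Let $S$ be a
compact oriented surface of genus $g$ with $n\ge1$ boundary circles, or
\emph{holes}, $c_1,\dots,c_n$ of lengths $L_1,\dots,L_n$, where $3g-3+n>0$.
Put $\phi(z)=\log(1+e^z)$ and
\begin{equation}\label{eq:DR}
D(L,x)=2\phi\Big(\frac{L-x}2\Big)-2\phi\Big(\frac{-L-x}2\Big),\qquad
R(L,M,x)=\frac{D(L+M,x)+D(L-M,x)}2 .
\end{equation}
Then
\begin{equation}\label{eq:classical}
\sum_{\{\alpha,\beta\}}D(L_1,\ell_\alpha+\ell_\beta)
+\sum_{j=2}^n\sum_\beta R(L_1,L_j,\ell_\beta)=L_1 .
\end{equation}
The first sum runs over the embedded pairs of pants bounded by $c_1$ and two
interior curves $\alpha,\beta$. The second runs over those bounded by $c_1$,
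$c_j$ and an interior curve $\beta$.

The second ingredient is cutting. In Fenchel--Nielsen coordinates, the integral
over moduli space of each orbit of terms reduces to volumes of simpler
surfaces, and \eqref{eq:classical} becomes
\begin{equation}\label{eq:rec}
\begin{aligned}
L_1V_{g,n}={}&\frac12\iint_{\R_{>0}^2}xy\,D(L_1,x+y)
\Big(V_{g-1,n+1}(x,y,L_2,\dots,L_n)
+\sum V_{g_1}(x,L_I)V_{g_2}(y,L_J)\Big)dx\,dy\\
&+\sum_{j=2}^n\int_0^\infty x\,R(L_1,L_j,x)\,
V_{g,n-1}\big(x,(L_k)_{k\ne1,j}\big)\,dx .
\end{aligned}
\end{equation}
The inner sum is over the stable splittings $g_1+g_2=g$,
$I\sqcup J=\{2,\dots,n\}$. The recursion starts from $V_{0,3}=1$ and
$L_1V_{1,1}=\frac12\int_0^\infty xD(L_1,2x)dx$.

Teichm\"uller space was quantized by Chekhov and Fock~\cite{CF99} and by
Kashaev~\cite{Kas98}. The lengths become operators $\hl_\gamma$, which do not
commute when the curves cross. It was proposed in~\cite{Mal15,Ebe24} to count
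the states of this theory, modulo the mapping class group, by an index on
$\overline{\mathcal M}_{g,n}$. Collier, Eberhardt, M\"uhlmann and
Rodriguez~\cite{CEMR24} identified these \emph{quantum volumes}
$\mathsf V^{(b)}_{g,n}(P_1,\dots,P_n)$ with the amplitudes of the Virasoro
minimal string, and derived a recursion for them. Set $\hbar=4\pi b^2$ and
$L_j=4\pi bP_j$. Their recursion says that the polynomials
$V^\hbar_{g,n}=(2\pi\hbar)^{3g-3+n}\mathsf V^{(b)}_{g,n}$ satisfy
\eqref{eq:rec} with new kernels $D^\hbar,R^\hbar$; see
Remark~\ref{rem:kernel}. These are obtained from \eqref{eq:DR} by replacing
$\phi$ with the \emph{quantum logarithm}
\[
\phi^\hbar=\frac{\hbar\partial/4}{\sin(\hbar\partial/4)}\,\phi
=\phi+\frac{\hbar^2}{96}\phi''+\cdots .
\]
The derivation in~\cite{CEMR24} passes through the loop equations of a matrix
integral, and the authors ask for a direct one in the manner of Mirzakhani.
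They pose the question on the string worldsheet. We consider it for their other
description of the same numbers, by quantized Teichm\"uller space.

\begin{problem}\label{prob}
Find an identity of McShane type from which the deformed recursion follows by
cutting, as \eqref{eq:rec} follows from \eqref{eq:classical}.
\end{problem}

The main result of this paper is such an identity. We work with the
Chekhov--Fock star product on smooth functions on Teichm\"uller space, so that
$\hbar$ is a formal variable.

\begin{maintheorem}
For every surface $S$ as above, the quantum lengths satisfy
\begin{equation}\label{eq:main}
\sum_{\{\alpha,\beta\}}D^\hbar(L_1,\hl_\alpha+\hl_\beta)
+\sum_{j=2}^n\sum_\beta R^\hbar(L_1,L_j,\hl_\beta)=L_1 .
\end{equation}
Each coefficient of $\hbar$ converges absolutely, with all its derivatives,
uniformly on compact subsets of Teichm\"uller space.
\end{maintheorem}

A function of $\hl_\alpha$ has quantum corrections which depend on the whole
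surface. The theorem says that, after summation, they are all cancelled by a
correction depending only on the three boundary lengths of each pair of pants.
Iterating \eqref{eq:main} gives a partition of unity indexed by pants
decompositions, and its trace answers Problem~\ref{prob}.

\begin{theorem}\label{thm:intro-vol}
The truncations of this partition of unity are compactly supported on moduli
space and converge to $1$. Their canonical traces converge to the quantum
volume $\mathsf V^{(b)}_{g,n}$.
\end{theorem}

The truncations and the order of the limits are specified in
Theorem~\ref{thm:vol}. Since $V^\hbar_{g,n}$ is a polynomial in $\hbar$, the
formal theory recovers it exactly.

Let us outline the proofs. In their proof of the algebraic modular functor
conjecture, Schrader and Shapiro~\cite{SS25} mark a point, the \emph{tack}, on
a boundary circle in order to obtain a variable conjugate to its length. They
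then analyse a closed curve through its \emph{shadows}, the arcs parallel to
it, and transform the Dehn twist into a translation. We use the tack to
quantize the position on $c_1$ of each simple ray. The arc defining a pair of
pants is a shadow of both of its other boundary curves. By iterating Dehn
twists, we show in Section~\ref{sec:gaps} that the rays spiralling onto these
curves are expressed through a single canonical pair. Taking a logarithm in
this pair is what produces $\phi^\hbar$. The identity is then a telescoping
sum, whose remainder is controlled by the estimates of Section~\ref{sec:est}.
In Section~\ref{sec:cut} we prove the cutting theorem for the star product, for
all curves, and show that the integration measure $\ell\,d\ell$ receives no
quantum correction.

The classical identity is an input to our proof, and the view of its terms as
partial sums of corner widths is that of Huang and Sun~\cite{HS23}. Other
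deformations of McShane's identity concern super Teichm\"uller
space~\cite{SW20,HPZ23}. We know of no earlier one for quantum lengths. The
relation between the quantum Dehn twist and the length goes back to
Kashaev~\cite{Kas01} and Teschner~\cite{Tes07}, and has skein-theoretic forms
in~\cite{Tsu18,DS25}. We reprove the version we need.

Two things are not proved here. We do not show that \eqref{eq:main} converges
as a series of Hilbert space operators for a numerical value of $b$. Also, the
trace of $1$ on the noncompact moduli space requires an exhaustion. We use the
one supplied by the identity, and do not compare it with others, such as the
exhaustion by thick parts.

\section{Quantum Teichm\"uller spaces with a tacked circle}\label{sec:setup}

In this section we recall the Chekhov--Fock quantization and extend it by a
tack.

\subsection{Moyal algebras}
Let $V$ be a real vector space with a constant Poisson bracket. We write
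$\Wc_V$ for the sheaf $C^\infty[[\hbar]]$ with the Moyal product, so that
$[y,f]=i\hbar\{y,f\}$ for linear $y$. The series underlying a section $f$ is
its \emph{symbol}, and the constant term $f^0$ is its \emph{principal symbol}.
Convergence means $C^\infty$-convergence of each coefficient on compact sets.
The jets of sections at a point $z$ form a completed Weyl algebra. We grade it
by giving degree $1$ to linear coordinates centred at $z$, and degree $2$ to
$\hbar$.

Let $a=(a_1,\dots,a_r)$ be sections with real principal symbols, and let $F$ be
smooth. The section $F(a)$ is defined by its jets: at $z$, evaluate the Taylor
series of $F$ at $a^0(z)$ on the jets of $a_i-a_i^0(z)$, using symmetrized
products. This depends continuously on $a$, and for commuting $a_i$ it is a
functional calculus. If the $a_i^0$ are local coordinates, then every section
is $F(a)$ for a unique $F\in C^\infty[[\hbar]]$. If in addition the $a_i$
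satisfy the commutation relations of linear coordinates on $V'$, then
$F\mapsto F(a)$ is a local isomorphism $\Wc_{V'}\simeq\Wc_V$.

\begin{lemma}\label{lem:log}
Suppose that $[x,\zeta]=i\kappa\hbar$ with $\kappa\in\R$, and that
$p=(p_1,\dots,p_r)$ commute with $x$, $\zeta$ and one another. Then for any
positive smooth function $r$,
\[
\log\big(e^{\zeta/2}r(x,p)e^{\zeta/2}\big)=\zeta+(K_\kappa\log r)(x,p),
\qquad K_\kappa=\frac{\kappa\hbar\partial_x/2}{\sin(\kappa\hbar\partial_x/2)} .
\]
\end{lemma}

\begin{proof}
The element $v(s)=e^{-s\zeta}e^{s(\zeta+f(x,p))}$ satisfies
$v'=f(x+i\kappa\hbar s,p)v$. Hence
\[
e^{\zeta+f(x,p)}=e^{\zeta/2}
\exp\Big(\int_{-1/2}^{1/2}f(x+i\kappa\hbar s,p)\,ds\Big)e^{\zeta/2}.
\]
The integral equals $K_\kappa^{-1}f$, so we take $f=K_\kappa\log r$.
\end{proof}

\subsection{Shear coordinates and the tack}
Arcs and ideal triangulations are taken in the interior of $S$, with the holes
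regarded as punctures. Self-folded triangles are allowed. We realize arcs as
geodesics spiralling into the holes. The shear coordinates $x_e$ of a
triangulation identify the Teichm\"uller space $\Tc(S)$ with the cone on which
all $L_j>0$, where $L_j$ is the sum of the $x_e$ over the ends of edges at
$c_j$.

For a corner $I$ of a triangle, with adjacent sides $s,s'$ and opposite side
$o$, put
\[
\partial_I=\tfrac12\big(\partial_{x_o}-\partial_{x_s}-\partial_{x_{s'}}\big).
\]
The Weil--Petersson bracket, normalized so that length and twist are
canonically conjugate, is $\{x_e,\cdot\}=\partial_{I'}-\partial_I$. Here $I,I'$
are the consecutive corners separated by an end of $e$.

Following~\cite{SS25}, we mark a tack on $c_1$ and write
$\widehat\Tc(S)\simeq\Tc(S)\times\R$ for the resulting space. Abbreviate
$L=L_1$. Place the universal cover in the upper half-plane so that the
imaginary axis covers $c_1$, the tack lies at $i$, and the surface lies to the
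right. The lifts of arcs which spiral into this axis are vertical lines, and we
call them \emph{rays}. Rays $\xi$ are ordered by their real parts $u_\xi>0$.
The next lift $\xi^+$ of the same end has $u_{\xi^+}=e^Lu_\xi$.

Consecutive rays of a triangulation bound a lifted corner $I$, whose Euclidean
width we denote by $e^{\eta_I}$. If $I<I'$ are separated by a lift of $e$, then
$\eta_{I'}=\eta_I+x_e$. Thus the $x_e$ and any one $\eta_I$ are linear
coordinates on $\widehat\Tc(S)$, and the rule $\{\eta_I,x_e\}=\partial_Ix_e$
consistently extends the bracket. We have $\{L,\eta_I\}=1$.

\subsection{Flips}
Under the flip at $e$, the coordinate $x_e$ changes sign, and the sides of the
quadrilateral are shifted alternately by $\phi(x_e)$ and $-\phi(-x_e)$, with
multiplicity. Two corners $I<I'$ separated by $e$ merge into one with
coordinate $\eta_I+\phi(x_e)$. A corner $I$ opposite to $e$ splits into two,
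with coordinates $\eta_I-\phi(\mp x_e)$. Differentiating shows that these
formulas preserve the brackets for any function $\phi$ with
$\phi(z)-\phi(-z)=z$.

\begin{defn}
The \emph{quantum flip} is the isomorphism of Moyal algebras given by the same
formulas with $\phi^\hbar$ in place of $\phi$. For a ray $\xi$ of a
triangulation, put
\[
U_\xi=\sum_{I<\xi}e^{\eta_I},\qquad \theta_\xi=\log U_\xi .
\]
\end{defn}

The quantum flip is well defined because each new coordinate is a linear
function plus a function of $x_e$, and for such functions the commutator is
$i\hbar$ times the bracket. The series converges because $L>0$, and its
principal symbol is $u_\xi$.

\begin{lemma}\label{lem:U}
The quantum flips glue the Moyal algebras into a sheaf $\widehat\Ac$ on
$\widehat\Tc(S)$. The section $U_\xi$ does not depend on the triangulation
containing $\xi$, and $\theta_{\xi^+}=\theta_\xi+L$.
\end{lemma}

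\begin{proof}
Let $I<I'$ be separated by a flippable edge $e$. Then
$\{x_e,\eta_I\}=\frac12$, and Lemma~\ref{lem:log} gives
\[
\exp\big(\eta_I+\phi^\hbar(x_e)\big)=e^{\eta_I/2}(1+e^{x_e})e^{\eta_I/2}
=e^{\eta_I}+e^{\eta_{I'}} .
\]
Splitting is the inverse of merging. Hence $U_\xi$ is preserved by each flip
which keeps $\xi$, and such flips connect all triangulations containing $\xi$.

The relations among flips are generated by bigons, squares and
pentagons~\cite{FST08}. They hold on the $x_e$ by~\cite{CF99}. Each of them
leaves some edge at $c_1$ untouched, so it fixes some $U_\xi$. Since $U_\xi$
and the $x_e$ form a coordinate system, the relations hold on all sections.
Finally, $[L,\theta_\xi]=i\hbar$ and $U_{\xi^+}=e^{L/2}U_\xi e^{L/2}$, which
gives the last claim.
\end{proof}

The sections independent of the tack form the Chekhov--Fock sheaf $\Ac=\Ac(S)$
on $\Tc(S)$. It is equivariant for the pure mapping class group
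$\Gamma=\Gamma_S$, and the $L_j$ are central in it.

\subsection{Quantum lengths}
On exponentials of shear coordinates, the quantum flip is the usual quantum
mutation with $q=e^{i\hbar/4}$. We may therefore quote the following. Let
$\Sk(S)$ be the Kauffman bracket skein algebra with parameter
$A=e^{\pm i\hbar/8}$, the sign being fixed by the orientation.

\begin{theorem}[\cite{BW11,AK17,CKKO20}]\label{thm:BW}
There is an equivariant homomorphism from $\Sk(S)$ to the global sections of
$\Ac$. It sends a simple closed curve $\gamma$ to a section $G_\gamma$ with
principal symbol $2\cosh(\ell_\gamma/2)$. In every triangulation, the symbol of
$G_\gamma$ is a Laurent polynomial in the $e^{x_e/2}$. Its coefficients lie in
$\Z_{\ge0}[A^{\pm1/2}]$ and are invariant under $\hbar\mapsto-\hbar$.
\end{theorem}

The \emph{quantum length} is $\hl_\gamma=2\operatorname{arccosh}(G_\gamma/2)$.
Lengths of disjoint curves commute, and $\hl_{c_j}=L_j$. By positivity and
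symmetry, if all coefficients of the classical Laurent polynomial equal $1$,
then it is also the symbol of $G_\gamma$.

\section{Estimates along flip sequences}\label{sec:est}

In this section we show that $\theta_\xi$ is a Lipschitz function of $u_\xi$,
up to a factor polynomial in the complexity of $\xi$.

\begin{notation}
Fix a triangulation $\Delta_0$, a compact set $\Omega\subset\widehat\Tc(S)$ and
an integer $k$. Let $|a|$ be one plus the intersection number of an arc $a$
with $\Delta_0$. We use the same symbol for rays, and put
$|\Delta|=\sum_{e\in\Delta}|e|$. For $z\in\Omega$, let $\|f\|_z$ be a fixed
norm of the part of degree at most $k$ of the jet of $f$ at $z$, in the chart
$\Delta_0$. We only consider rays within three turns of a fixed ray of
$\Delta_0$. The letters $P$ and $c$ denote a polynomial and a positive constant
which depend only on these choices and may change from line to line.
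\end{notation}

\subsection{Combing}
We use the following standard fact.

\begin{lemma}[\cite{Hat91,Mos95}]\label{lem:comb}
Let $\Delta$ be a triangulation and $a$ an oriented arc. Flip the first edge
crossed by $a$, and repeat. After at most $i(a,\Delta)$ flips, $a$ is an edge.
Every edge which appears is homotopic to a piece of an edge of $\Delta$
extended by at most two initial segments of $a$.
\end{lemma}

Since $i(a,a')\le P(|a|+|a'|)$, the lemma has three consequences.
\begin{enumerate}
\item[(C1)] Every arc $a$ is an edge of a triangulation with
$|\Delta|\le P(|a|)$.
\item[(C2)] Every $\Delta$ is reached from $\Delta_0$ by at most $P(|\Delta|)$
flips, through triangulations of size at most $P(|\Delta|)$.
\item[(C3)] For rays $\xi<\xi'$, the interval between them is a finite union of
consecutive corners, each from a triangulation of size at most
$P(|\xi|+|\xi'|)$.
\end{enumerate}
For (C2), comb along the edges of $\Delta$ in turn. For (C3), start from a
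triangulation containing $\xi$ and comb along $\xi'$. Each flip splits the
corner containing $\xi'$, and we keep the pieces which lie to the left of
$\xi'$.

\subsection{Jets of quantum coordinates}

\begin{lemma}\label{lem:jets}
If $y$ is one of the coordinates $x_e,\eta_I$ of a triangulation $\Delta$, then
$\|y-y^0(z)\|_z\le P(|\Delta|)$ for all $z\in\Omega$.
\end{lemma}

\begin{proof}
We first bound the classical Jacobian between two triangulations
$\Delta',\Delta''$. Represent ideal vertices by vectors in $\R^2$, transported
across $\Delta'$ by the usual matrices whose entries are zero or monomials in
the $e^{x_e/2}$. The determinant of two such vectors is, up to sign and a
monomial, an entry of a product of these matrices. Cross-ratios and widths are
ratios of determinants. So the exponentiated coordinates of $\Delta''$ are
ratios of Laurent polynomials in those of $\Delta'$, with positive coefficients
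and degree $O(1+i(\Delta',\Delta''))$. The logarithmic derivatives of such a
polynomial are bounded by its degree. Hence the Jacobian is
$O(1+i(\Delta',\Delta''))$.

Now take a sequence of flips as in (C2). Let $y_s$ be the vector of quantum
coordinates after $s$ flips, and let $y_s^{[d]}$ be the part of degree $d$ of
its jet at $z$. Expanding the formulas for a flip, we get for $d\ge1$
\[
y_{s+1}^{[d]}=J_s\,y_s^{[d]}+Q_{s,d}\big(y_s^{[1]},\dots,y_s^{[d-1]}\big).
\]
Here $J_s$ is the classical Jacobian of the flip at $z$, and $Q_{s,d}$ is a
noncommutative polynomial of degree at most $d$ over $\C[\hbar]$. Its
coefficients involve only derivatives of $\phi$ of order at least two, which
are bounded on $\R$. Every product $J_{s'}\cdots J_s$ is the Jacobian between
two triangulations of the sequence, so it is bounded by $P(|\Delta|)$. There
are at most $P(|\Delta|)$ steps. Variation of constants and induction on $d$
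complete the proof.
\end{proof}

\begin{prop}\label{prop:lip}
For any two rays and all $z\in\Omega$, both $\|U_{\xi'}-U_\xi\|_z$ and
$\|\theta_{\xi'}-\theta_\xi\|_z$ are at most
\[
P(|\xi|+|\xi'|)\,|u_{\xi'}(z)-u_\xi(z)| .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:jets}, a corner of $\Delta$ satisfies
$\|e^{\eta_I}\|_z\le P(|\Delta|)e^{\eta_I^0(z)}$. Summing over the corners in
(C3) gives the bound for $U$, since their widths add up to $|u_{\xi'}-u_\xi|$.
Taking one ray in $\Delta_0$ also gives $\|U_\xi\|_z\le P(|\xi|)$. The
truncated jet of $\theta_\xi-\log u_\xi(z)$ is a polynomial in $u_\xi(z)^{-1}$
and the truncated jet of $U_\xi$. Since $u_\xi(z)$ stays in a compact subset of
$\R_{>0}$, the bound for $\theta$ follows.
\end{proof}

\section{Quantum gaps}\label{sec:gaps}

The pairs of pants $Y$ in \eqref{eq:classical} are the regular neighbourhoods
of $c_1\cup a$, where $a$ is an arc with both ends at $c_1$. In this section we
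compute the contribution of each of them and prove the Main Theorem.

\subsection{The shadow of a curve}
Let $\xi_0<\xi_1<\xi_0^+$ be consecutive lifts of the ends of $a$. Let $\alpha$
and $\beta$ be the boundary curves of $Y$ facing the sectors $(\xi_0,\xi_1)$
and $(\xi_1,\xi_0^+)$. One of them may be a hole, and they may be isotopic.
Choose a triangulation containing $a$. Let $I,I'$ be its first and last corners
in $(\xi_0,\xi_1)$, and put $\zeta=(\eta_I+\eta_{I'})/2$.

\begin{lemma}\label{lem:shadow}
The section $\zeta$ commutes with $G_\alpha$ and $G_\beta$, and
$[L,\zeta]=i\hbar$. We have
\[
G_\alpha=\sum_{\xi_0<J<\xi_1}e^{\eta_J-\zeta},\qquad
U_{\xi_1}-U_{\xi_0}=e^\zeta G_\alpha,\qquad
U_{\xi_0^+}-U_{\xi_1}=e^{\zeta+L/2}G_\beta .
\]
In particular, $\zeta$ does not depend on the triangulation containing $a$.
\end{lemma}

\begin{proof}
The corners $I,I'$ lie at the two ends of $a$ in a single triangle. So
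$\{\zeta,\cdot\}=-\frac12\partial_{x_a}$ on functions of the shear coordinates.
Each $\eta_J-\zeta$ is a combination of the $x_e$ over the rays strictly
between $\xi_0$ and $\xi_1$. None of these covers $a$, so $\eta_J-\zeta$
commutes with $\zeta$.

Classically, the holonomy of $\alpha$ carries the triangle at $I$ to the
triangle at $I'$. It is therefore the map
$u\mapsto u_{\xi_1}-e^{2\zeta}/(u-u_{\xi_0})$, whose trace is
$e^{-\zeta}(u_{\xi_1}-u_{\xi_0})=\sum_Je^{\eta_J-\zeta}$. These monomials are
distinct, so by Theorem~\ref{thm:BW} their sum is the symbol of $G_\alpha$.
This proves the first two formulas.

The first and last corners of the other sector have coordinates
$\eta_{I'}+x_a$ and $\eta_I+L-x_a$. Their mean is $\zeta+L/2$, and the same
argument gives the third formula.
\end{proof}

For a function $r(L,x,y)$, write
\[
\langle r\rangle=e^{\zeta/2}\,r(L,\hl_\alpha,\hl_\beta)\,e^{\zeta/2}.
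\]
Summing Lemma~\ref{lem:shadow} over all earlier sectors, we obtain
\begin{equation}\label{eq:r0}
U_{\xi_0}=\langle r_0\rangle,\qquad
r_0=\frac{2\cosh(x/2)+2e^{L/2}\cosh(y/2)}{e^L-1}.
\end{equation}

\subsection{Dehn twists and spiralling rays}
Suppose that $\alpha$ is not a hole. The lift of $\alpha$ facing the first
sector has endpoints $p_\alpha^-<p_\alpha^+$ between $u_{\xi_0}$ and
$u_{\xi_1}$. Take a triangulation $\Delta\ni a$ as in (C1), and apply the Dehn
twist $\tau_\alpha^m$, which fixes $a$. Let $\xi_m'$ and $\xi_m''$ be the inner
sides of the first and last corners of $\tau_\alpha^m\Delta$ in the sector.

Both rays cross this lift of $\alpha$, since an arc confined to the annulus
between $a$ and $\alpha$ is trivial or homotopic to $a$. After twisting, they
follow it for at least $|m|-P(|a|)$ periods. The length $\ell_\alpha$ is
bounded below on $\Omega$. So for a suitable direction of the twist, and for
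$\xi_m=\xi'_m$ or $\xi''_m$, we have
\begin{equation}\label{eq:rate}
|\xi_m|\le P(|a|+|m|),\qquad
|u_{\xi_m}-p^\pm_\alpha|\le e^{-c(|m|-P(|a|))}\quad\text{for }\pm m\ge0 .
\end{equation}

\begin{lemma}\label{lem:limit}
As $m\to\pm\infty$, the sections $U_{\xi'_m}$ converge to
$U_{p_\alpha^\pm}:=U_{\xi_0}+e^\zeta e^{\pm\hl_\alpha/2}$.
\end{lemma}

\begin{proof}
Let $w_m=e^{\eta_I-\zeta}$, for the first corner $I$ of $\tau_\alpha^m\Delta$.
The last corner contributes $w_m^{-1}$ to $G_\alpha$. By
Lemma~\ref{lem:shadow},
\[
U_{\xi_m'}=U_{\xi_0}+e^\zeta w_m,\qquad
G_\alpha-w_m-w_m^{-1}=e^{-\zeta}\big(U_{\xi_m''}-U_{\xi_m'}\big).
\]
The last expression tends to zero by Proposition~\ref{prop:lip} and
\eqref{eq:rate}. The principal symbol of $w_m$ therefore tends to a root of
$w+w^{-1}=2\cosh(\ell_\alpha/2)$. This root is $e^{\pm\ell_\alpha/2}$, because
$p^-_\alpha<p^+_\alpha$. Near it, $w$ is a smooth function of $w+w^{-1}$.
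Continuity of the functional calculus gives $w_m\to e^{\pm\hl_\alpha/2}$.
\end{proof}

The same applies to $\beta$ if it is not a hole. Combining the lemma with
\eqref{eq:r0}, we find
\begin{equation}\label{eq:ends}
U_{p_\alpha^\pm}=\left\langle
\frac{\cosh\frac{L\pm x}2+\cosh\frac y2}{\sinh\frac L2}\right\rangle,\qquad
U_{p_\beta^\pm}=\left\langle e^{L/2}\,
\frac{\cosh\frac{L\pm y}2+\cosh\frac x2}{\sinh\frac L2}\right\rangle .
\end{equation}
We put $\theta_p=\log U_p$ at these points, and extend this by
$\theta_{e^Lp}=\theta_p+L$.

\subsection{The identity}
If neither $\alpha$ nor $\beta$ is a hole, the \emph{gaps} of $Y$ are the
intervals $[p_\alpha^+,p_\beta^-]$ and $[p_\beta^+,e^Lp_\alpha^-]$. If
$\alpha=c_j$, its only gap is $[p_\beta^+,e^Lp_\beta^-]$. We regard them as
intervals in the circle $\R_{>0}/e^{L\Z}$, which the coordinate $\log u$
identifies with $c_1$. The geometric form of \eqref{eq:classical}, proved
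in~\cite[\S4]{Mir07}, is that the gaps have disjoint interiors and total length
$L$.

\begin{prop}\label{prop:gap}
The increment of $\theta$ over each gap of the first kind is
$\frac12D^\hbar(L,\hl_\alpha+\hl_\beta)$. Over a gap of the second kind it is
$R^\hbar(L,L_j,\hl_\beta)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:log},
$\log\langle r\rangle=\zeta+(K_1\log r)(L,\hl_\alpha,\hl_\beta)$, where $K_1$
acts in the variable $L$. The term $\zeta$ cancels in each increment. Factoring
the sums of hyperbolic cosines in \eqref{eq:ends}, we see that the increment of
$\log r$ over a gap of the first kind is
\[
\frac L2+\log\frac{\cosh\frac{L-x-y}4}{\cosh\frac{L+x+y}4}=\frac12D(L,x+y).
\]
Over a gap of the second kind it is
\[
L+\log\frac{\cosh\frac{L-y}2+\cosh\frac x2}{\cosh\frac{L+y}2+\cosh\frac x2}
=R(L,x,y).
\]
Finally, $K_1$ sends $\phi((\pm L+s)/2)$ to $\phi^\hbar((\pm L+s)/2)$.
\end{proof}

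\begin{proof}[Proof of the Main Theorem]
Let $p,p'$ be endpoints of gaps coming from arcs with $|a|\le N$. We claim that
\begin{equation}\label{eq:endlip}
\|\theta_{p'}-\theta_p\|_z\le P(N)\big(|p'(z)-p(z)|+e^{-cN}\big).
\end{equation}
Choose $m_0$, polynomial in $N$, so that the distance in \eqref{eq:rate} is at
most $e^{-c(N+|m|-m_0)}$ for $|m|\ge m_0$. Apply Proposition~\ref{prop:lip} to
the consecutive rays $\xi'_m$ with $|m|\ge m_0$, and sum. This shows that
$\theta_p$ is within $P(N)e^{-cN}$ of its approximant with $|m|=m_0$, and
likewise for $p'$. One more application of the proposition, to these two
approximants, proves \eqref{eq:endlip}.

The number of arcs with $|a|\le N$ is at most $P(N)$, and on $\Omega$ we have
$\ell_\alpha+\ell_\beta\ge c|a|-O(1)$; see~\cite{BS85}. By \eqref{eq:DR}, the
classical gaps of $a$ have length $O(e^{-c|a|})$. So by \eqref{eq:endlip}, the
term of \eqref{eq:main} indexed by $a$ has norm at most $P(|a|)e^{-c|a|}$. This
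proves absolute convergence.

Now remove from the circle the gaps with $|a|\le N$. There remain at most
$P(N)$ intervals. By the classical identity, their total length is the sum of
the remaining gaps, which is $O(e^{-cN})$. The increment of $\theta$ over a
full turn is $L$. By Proposition~\ref{prop:gap}, the difference between $L$ and
the corresponding partial sum of \eqref{eq:main} is the sum of the increments
over these intervals. By \eqref{eq:endlip} its norm is at most $P(N)e^{-cN}$,
which tends to zero. Since $\Omega$ and $k$ were arbitrary, the theorem
follows.
\end{proof}

\section{Cutting and quantum volumes}\label{sec:cut}

In this section we prove the quantum form of Mirzakhani's integration formula
and apply it to \eqref{eq:main}.

\subsection{The canonical trace}
Fixing the boundary lengths, we obtain a sheaf on the symplectic manifold
$\Tc(S;\mathbf L)$ which is locally a Moyal algebra. By~\cite[Ch.~5]{Fed96},
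such a sheaf has a canonical functional $\int$ on compactly supported sections.
In \emph{every} local identification with a Moyal algebra, it is the integral
of the symbol against the Liouville measure. It vanishes on commutators. The
\emph{canonical trace} is $(2\pi\hbar)^{-(3g-3+n)}\int$.

Let $H\subset\Gamma$ be a subgroup, and let $f$ be an $H$-invariant section
with compact support modulo $H$. We put $\int_{\Tc/H}f=\int\chi f$, where
$\sum_{h\in H}h\chi=1$ is a locally finite partition of unity. This does not
depend on $\chi$, and sums over cosets unfold as usual. Elements of $H$ which
act trivially are counted in the sum.

\subsection{The quantum twist coordinate}
Let $\gamma$ be a simple closed curve which is not a hole, and write
$\hl=\hl_\gamma$.

\begin{prop}\label{prop:twist}
There is a section $\hat t$ of $\Ac$ with $[\hl,\hat t]=i\hbar$, on which a
generator $\tau$ of the group of twists along $\gamma$ acts by
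$\tau(\hat t)=\hat t+\hl$. Its principal symbol is a Fenchel--Nielsen twist
plus a twist-invariant function.
\end{prop}

\begin{proof}
The curve $\gamma$ lies in a one-holed torus or a four-holed sphere. This
subsurface contains curves $\beta_j$, $j\in\Z$, meeting $\gamma$ in $m=1$ or
$m=2$ points respectively, with $\tau\beta_j=\beta_{j+m}$. Put $G_j=G_{\beta_j}$
and $v=e^{im\hbar/8}$. For a suitable direction of the indexing, the skein
relations give
\[
G_\gamma G_j=vG_{j+1}+v^{-1}G_{j-1}+C_j,\qquad
G_jG_\gamma=v^{-1}G_{j+1}+vG_{j-1}+C_j ,
\]
where $C_j$ commutes with $\hl$. The sections $B_j=[\hl,G_j]/i\hbar$ satisfy
the same relations without $C_j$. Put $w=e^{\hl/2}$ and
$E_j=vB_{j+1}-w^{-1}B_j$. The first relation gives $E_{j+1}=v^{-1}wE_j$, and
then the second gives
\[
E_jG_\gamma=(v^{-2}w+v^2w^{-1})E_j .
\]
Classically $G_0=c_+e^{mt/2}+c_-e^{-mt/2}+c_0$, where $t$ is the twist, the
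coefficients are twist-invariant, and $c_\pm>0$. So $E=E_0$ has principal
symbol $mc_+\sinh(\ell/2)e^{mt/2}>0$.

It follows that $E\hl E^{-1}=\hl-im\hbar/2$. Hence $\hat t=\frac2m\log E$
satisfies $[\hl,\hat t]=i\hbar$. Finally,
\[
\tau(E)=E_m=v^{-m}w^mE=w^{m/2}Ew^{m/2}=e^{m(\hat t+\hl)/2}.\qedhere
\]
\end{proof}

\subsection{The cutting isomorphism}
Let $S_\gamma$ be the surface cut along $\gamma$, and let
$\Tc_\gamma\subset\Tc(S_\gamma)$ be the locus where the two new holes have the
same length $\ell$. The sections of $\Ac(S)$ which commute with $\hl$ form a
sheaf $\Cc$ on $\Tc_\gamma$. The subgroup of $\Gamma_S$ preserving $\gamma$ and
its two sides is an extension of $\Gamma_{S_\gamma}$ by $\langle\tau\rangle$.

\begin{theorem}\label{thm:cut}
There is an equivariant isomorphism $\Cc\simeq\Ac(S_\gamma)|_{\Tc_\gamma}$
preserving the quantum lengths of the curves in $S_\gamma$. Let $H$ be the
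preimage of a subgroup $H'\subset\Gamma_{S_\gamma}$, and let $f\in\Cc$ be
$H'$-invariant with compact support modulo $H'$. Then
\[
\int_{\Tc(S;\mathbf L)/H}f=\int_0^\infty\ell\,d\ell
\int_{\Tc(S_\gamma;\mathbf L,\ell,\ell)/H'}f .
\]
\end{theorem}

\begin{proof}
Over a small open set of $\Tc_\gamma$, complete the principal symbols $\ell,t$
to Darboux coordinates $(\ell,t,y)$, with $t$ ranging over $\R$ and the $L_j$
as parameters. The operators $\operatorname{ad}\hl/i\hbar$ and
$\operatorname{ad}\hat t/i\hbar$ commute and deform $\partial_t$ and
$-\partial_\ell$. By the Poincar\'e lemma in $(\ell,t)$, each function of $y$
lifts to their common kernel. By the Poincar\'e lemma in $y$, the lifts
$\hat y$ can be corrected order by order, within this kernel, to satisfy the
canonical relations. In the Moyal chart $(\hl,\hat t,\hat y)$, the sheaf $\Cc$
consists of the symbols independent of $t$.

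Let $B$ be the quotient of $\Sk(S_\gamma)$ which identifies the two new
boundary curves. By Theorem~\ref{thm:BW}, it has homomorphisms $\rho$ to $\Cc$
and $\rho'$ to $\Ac(S_\gamma)|_{\Tc_\gamma}$ with the same principal symbols.
Moreover, $B/\hbar B$ is the coordinate ring of the corresponding $SL_2$
character scheme, up to a sign twist~\cite{Bul97,PS00}. This scheme is smooth
at each point $z\in\Tc_\gamma$, and $\Tc_\gamma$ is open in its real locus
there.

Choose curves $a_i\in B$ whose traces are local coordinates at $z$, and let
$\mathfrak m\ni\hbar$ be the maximal ideal of $z$ in $B$. Modulo any power of
$\mathfrak m$, each element of $B$ is a symmetrized polynomial in the $a_i$ and
$\hbar$. Indeed, this holds modulo $\hbar$, and one iterates. The same is true
at nearby points. Hence the bijection $F(\rho(a))\mapsto F(\rho'(a))$ sends
$\rho(b)$ to $\rho'(b)$ for every $b\in B$. The jets of the $\rho(b)$ are
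dense, so this bijection is multiplicative and independent of the $a_i$. These
local isomorphisms therefore glue to an equivariant one.

The twist $\tau$ fixes $\rho(B)$, so it fixes $\Cc$ pointwise. By
Proposition~\ref{prop:twist}, it acts in our chart by the linear map
$t\mapsto t+\ell$. A partition of unity in $\Cc$ reduces the integral formula
to the case in which $H'$ is trivial and $f$ is supported in one chart. Choose
a symbol $\chi(\ell,t)$ with $\sum_j\chi(\ell,t+j\ell)=1$, so that
$\int\chi\,dt=\ell$. The integral of a Moyal product is that of the pointwise
product. Thus
\[
\int\chi f=\int\ell\,d\ell\int f(\ell,y)\,dy .
\]
The inner integral is the canonical one on the cut surface, because $\hat y$ is
a Moyal chart there.
\end{proof}

\subsection{The deformed recursion}
Write the Main Theorem as $1=\sum_aF_a$. Here $a$ runs over the \emph{oriented}
arcs from $c_1$ to itself, and $F_a$ is the corresponding term $D^\hbar$ or
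$R^\hbar$ divided by $2L_1$. Fix compactly supported smooth functions
$\chi_j\colon\R_{>0}\to[0,1]$ equal to $1$ on $[1/j,j]$. We require each
derivative to be bounded on $[1,\infty)$ uniformly in $j$.

\begin{defn}
Put $E=1$ for a pair of pants and for the empty surface, and let $E$ be
multiplicative over components. For other connected surfaces put
\[
E_S(j_1,j_2,\dots)=\sum_aF_a\prod_\gamma\chi_{j_1}(\hl_\gamma)\;
E_{S\setminus Y}(j_2,\dots).
\]
The product is over the interior curves $\gamma$ bounding $Y$, and the last
factor is a section of $\Ac(S)$ by Theorem~\ref{thm:cut}. The first hole of a
component of $S\setminus Y$ is the curve on the left of $a$ if possible, and
the curve on the right otherwise.
\end{defn}

Only $r\le2g-2+n$ indices occur. Below, $\lim$ denotes the iterated limit
$\lim_{j_1\to\infty}\cdots\lim_{j_r\to\infty}$.

\begin{theorem}\label{thm:vol}
The section $E_S$ is $\Gamma$-invariant and has compact support in
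$\Tc(S;\mathbf L)/\Gamma$. We have
\[
\lim E_S=1,\qquad
\lim\int_{\Tc(S;\mathbf L)/\Gamma}E_S=V^\hbar_{g,n}(\mathbf L),
\]
where $V^\hbar_{g,n}$ is the solution of \eqref{eq:rec} with kernels
$D^\hbar,R^\hbar$. The second limit is locally uniform in $\mathbf L$.
\end{theorem}

\begin{proof}
Each term of $E_S$ is supported where the lengths of some pants decomposition
lie in a fixed compact subset of $\R_{>0}$. So the sum is locally finite, and
its support is compact modulo $\Gamma$.

We prove both limits by induction. For fixed $j_1$, the sum over $a$ is locally
finite and $E_{S\setminus Y}\to1$. Lemmas~\ref{lem:jets} and~\ref{lem:shadow}
give $\|\hl_\gamma-\ell_\gamma(z)\|_z\le P(|a|)$. Hence
$\|\chi_j(\hl_\gamma)\|_z\le P(|a|)$, uniformly for large $j$. Since
$\|F_a\|_z\le P(|a|)e^{-c|a|}$, dominated convergence and the Main Theorem give
$\lim E_S=1$.

Next, unfold the integral of $E_S$ over the finitely many orbits of oriented
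arcs. If $(g,n)\ne(1,1)$, there are two orbits for each hole $c_j\ne c_1$, one
for each ordered stable splitting, and one nonseparating orbit when $g>0$. The
stabilizer of $a$ is the extension of $\Gamma_{S\setminus Y}$ by the twists
along the interior curves of $\partial Y$. Apply Theorem~\ref{thm:cut} to these
curves in turn. We obtain \eqref{eq:rec} with kernels $D^\hbar,R^\hbar$, with a
factor $\chi_{j_1}$ for each variable of integration, and with
$\int E_{S\setminus Y}$ in place of the volumes on the right. For
$(g,n)=(1,1)$ there is one orbit, with stabilizer $\langle\tau\rangle$, and we
obtain $\frac12\int x\chi_{j_1}(x)D^\hbar(L_1,2x)dx$.

By induction, the inner limits replace $\int E_{S\setminus Y}$ by the
polynomials $V^\hbar$. The coefficients of the kernels decay exponentially, so
we may then let $j_1\to\infty$. The result is again a polynomial, in $\hbar$ as
well: it is obtained by applying $K_1$ to the odd moments of $D$ and $R$, which
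are polynomials~\cite{Mir07}.
\end{proof}

\begin{remark}\label{rem:kernel}
The recursion of~\cite{CEMR24} is written with the measure $2P\,dP$ and the
kernel
\[
H(x,y)=\frac y2-\int_0^\infty
\frac{\sin(4\pi tx)\sin(4\pi ty)}{\sinh(2\pi bt)\sinh(2\pi t/b)}\,dt .
\]
For real $b$, let $\phi^\hbar$ be the convolution of $\phi$ with the
probability density whose Fourier transform is $\pi b^2k/\sinh(\pi b^2k)$. The
transform of $\phi''$ is $\pi k/\sinh(\pi k)$, and so
$D^\hbar(4\pi by,4\pi bx)=8\pi b\,H(x,y)$. Also
$\ell\,d\ell=2\pi\hbar\cdot2P\,dP$. On polynomials this convolution agrees with
the operator defining our formal series, so both kernels have the same moments.
Thus $V^\hbar_{g,n}=(2\pi\hbar)^{3g-3+n}\mathsf V^{(b)}_{g,n}$, and
Theorem~\ref{thm:intro-vol} follows.
\end{remark}

\begin{example}
The first volumes are
\[
V^\hbar_{1,1}=\frac{L_1^2+4\pi^2+\hbar^2/4}{48},\qquad
V^\hbar_{0,4}=\frac{\sum_jL_j^2+4\pi^2+\hbar^2/4}{2},
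\]
and $V^\hbar_{0,5}(0)=10\pi^4+\frac{13}{12}\pi^2\hbar^2+\frac5{128}\hbar^4$.
Since $4\pi^2+\hbar^2/4=4\pi^2b^2(b^2+b^{-2})$, the first two display the
central charge $13+6(b^2+b^{-2})$ of Liouville theory.
\end{example}

\end{document}
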